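\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theo]{Problem}

\begin{document}

\begin{center}
{\Large\bf Property $(M)$, averaging, and $M$-ideals\\[3pt]
of compact operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
\small
{\sc Abstract.}
We give a short, self-contained proof of a theorem of Kalton and
Werner: for a separable Banach space $X$, the compact operators form an
$M$-ideal in the bounded operators exactly when $X$ has property~$(M)$
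and the metric compact approximation property and $\ell_1$ does not
embed into $X$. Earlier proofs first establish the dual
property~$(M^*)$ and then deduce the $M$-ideal property from it. We
replace both steps by one induction, carried out in $X$ itself, on
arithmetic means of the approximating operators.
\end{quote}

\section{Introduction}

The $M$-ideals of a Banach space $Y$, which go back to Alfsen and
Effros \cite{AE}, are the closed subspaces $J$ whose annihilator
$J^\perp$ is the kernel of a projection $P$ on $Y^*$ satisfying
\[
\|\varphi\|=\|P\varphi\|+\|\varphi-P\varphi\|\qquad(\varphi\in Y^*).
\]
The standard reference is \cite{HWW}. A central problem of the theory
was to describe the spaces $X$ for which the compact operators $\K(X)$
form an $M$-ideal in the bounded operators $\LL(X)$.

The solution rests on a notion due to Kalton \cite{Kal}. A space $X$
has \emph{property $(M)$} if
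\[
\limsup\|y+w_n\|=\limsup\|z+w_n\|
\]
for every weakly null sequence $(w_n)$ and all $y,z\in X$ of equal
norm. Property~$(M^*)$ is the same condition in $X^*$ for weak$^*$ null
sequences. Recall also that a separable space $X$ has the \emph{metric
compact approximation property} if there are $K_n\in\K(X)$ with
$\|K_n\|\le1$ and $K_nx\to x$ for all $x\in X$. Kalton and Werner
\cite[Th.~3.13]{KW} proved that, \emph{for separable $X$, $\K(X)$ is an
$M$-ideal in $\LL(X)$ if and only if $X$ has $(M)$ and the metric
compact approximation property and contains no copy of $\ell_1$}.

The difficult direction is sufficiency, and in \cite{KW} it takes two
steps. The first derives $(M^*)$ from $(M)$ by an analysis of the
weak$^*$ strongly exposed points of the dual ball. The second uses
$(M^*)$, modular sequence spaces and a skipped blocking to produce
approximating operators $L_n$ with $\|\Id-2L_n\|\to1$, after which the
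main theorem of \cite{Kal} applies. The second step was simplified by
Lima \cite{Lima}, by Oja \cite{Oja2}, and by Nygaard and P\~oldvere
\cite{NP}, who represent functionals on $\LL(X)$ by measures; see
\cite[Section~2]{Wer} for this history and \cite[Lemma~4.3]{CK} for a
related argument. These proofs start from a condition on $X^*$, so the
first step is still needed to obtain the theorem as stated. Oja
\cite{Oja1} extended the theorem to nonseparable spaces by reducing it
to the separable case.

The proof given here uses neither step, and property~$(M^*)$ does not
occur in it. We show directly that $\|U+\Id-V\|\le1+\eps$ for a
suitable arithmetic mean $U$ of the $K_n$ and a suitable arithmetic
mean $V$ of much later $K_n$. Apart from basic functional analysis,
such as the theorems of Mazur and Goldstine, the only result we quote
is Rosenthal's theorem: in a Banach space containing no copy of
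$\ell_1$, every bounded sequence has a weakly Cauchy subsequence
(\cite{Ros}; see \cite{Dor} for complex scalars).

Section~2 contains three elementary lemmas. In substance they are known
from \cite{Kal} and \cite{KW}, where they also serve as preliminaries,
and we prove them in full. Section~3 contains the new argument,
Proposition~\ref{main}, and deduces sufficiency. Section~4 proves
necessity, so that the whole theorem is covered. We close with a
question.

Scalars may be real or complex. We write $B_X$ for the closed unit
ball, $\co$ for the convex hull, and $t^+=\max(t,0)$. We assume
$X\ne\{0\}$ and fix a vector $u\in X$ of norm one.

\section{Consequences of property $(M)$}

In this section and the next, $X$ has $(M)$ and contains no copy of
$\ell_1$, and $(K_n)$ is a sequence of compact operators with
$\|K_n\|\le1$ and $K_nx\to x$ for all $x\in X$. Applying $(M)$ to
subsequences along which both norms converge, we see that
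\begin{equation}\label{M}
\|y+w_n\|-\|z+w_n\|\to0
\qquad\text{if $\|y\|=\|z\|$ and $w_n\to0$ weakly.}
\end{equation}

The first lemma says that a weakly null perturbation hardly lengthens a
long vector. This kind of smoothness enters the proof of
\cite[Lemma~3.5]{KW} by way of \cite[Lemma~3.6]{Kal}.

\begin{lemma}\label{smooth}
If $w_n\to0$ weakly and $\eps>0$, then there is $s\ge0$ such that
$\liminf\|su+w_n\|<s+\eps$.
\end{lemma}

\begin{proof}
If not, then \eqref{M} and scaling give
$\liminf\|y+tw_n\|\ge\|y\|+t\eps$ for all $y\in X$ and $t\ge0$. The
functions $(y,t)\mapsto\|y+tw_n\|$ have a common Lipschitz constant, so
this holds uniformly on compact sets of pairs $(y,t)$. We can therefore
select a subsequence $(v_k)_{k\ge1}$ of $(w_n)$ such that
\[
\|y+tv_k\|\ge\|y\|+t\eps-2^{-k-1}\eps
\qquad(y\in\co\{0,v_1,\dots,v_{k-1}\},\ 0\le t\le1).
\]
Adding one term at a time, we find that every convex combination of the
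$v_k$ has norm at least $\eps/2$. This contradicts Mazur's theorem.
\end{proof}

The second lemma is a shortened form of the weak$^*$ Kadec--Klee
argument of \cite[Lemmas~3.4 and~3.5]{KW}. It is the only place where
we use the absence of $\ell_1$.

\begin{lemma}\label{shrink}
$\|K_n^*x^*-x^*\|\to0$ for every $x^*\in X^*$.
\end{lemma}

\begin{proof}
Let $\|x^*\|=1$ and $d_n^*=K_n^*x^*-x^*$. Then $d_n^*\to0$ weak$^*$ and
$\|x^*+d_n^*\|\le1$. If the assertion fails, we may pass to a
subsequence and find $\eps>0$ and $x_n\in B_X$ with
$\re d_n^*(x_n)\ge\eps$. Passing to further subsequences, we arrange
first that $(x_n)$ is weakly Cauchy, by Rosenthal's theorem, and then
that $d_n^*(x_{n-1})\to0$. Now $w_n=x_n-x_{n-1}$ is weakly null. For
$s\ge0$ and $\|y\|=s$ we get from \eqref{M}
\[
\liminf\|su+w_n\|=\liminf\|y+w_n\|
\ge\liminf\re\,(x^*+d_n^*)(y+w_n)\ge\re x^*(y)+\eps .
\]
Taking the supremum over $y$ gives $\liminf\|su+w_n\|\ge s+\eps$ for
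every $s\ge0$, contrary to Lemma~\ref{smooth}.
\end{proof}

We shall work with the decreasing sequences of sets
\[
\CC_n=\co\{K_k: k\ge n\},\qquad
D_n=\{Ux-Vx: U,V\in\CC_n\cup\{\Id\},\ x\in B_X\}.
\]
If $w\in D_n$, then $|x^*(w)|\le2\sup_{k\ge n}\|K_k^*x^*-x^*\|$. So by
Lemma~\ref{shrink} every sequence $(w_n)$ with $w_n\in D_n$ is weakly
null. This leads to a uniform version of \cite[Lemma~2.2]{Kal}; compare
also \cite[Lemma~2.2]{KW}.

\begin{lemma}\label{swap}
Let $C\subset X$ be relatively compact, let $T\in\LL(X)$ have norm one,
and let $r\ge0$ and $\eps>0$. Then for all sufficiently large $n$
\[
\|y+Tw\|\le\|z+w\|+(\|y\|-\|z\|)^++\eps
\qquad(y,z\in C,\ w\in rD_n).
\]
\end{lemma}

\begin{proof}
If not, compactness yields $y,z\in X$ and a weakly null sequence
$(w_n)$ with
\begin{equation}\label{bad}
\limsup\|y+Tw_n\|\ge\limsup\|z+w_n\|+(\|y\|-\|z\|)^++\eps .
\end{equation}
For $t\in\R$ put $f(t)=\limsup\|tu+w_n\|$ and
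$g(t)=\limsup\|tu+Tw_n\|$. By $(M)$, the vector $tu$ may be replaced
here by any vector of norm $|t|$. So $g$ is even as well as convex and
$1$-Lipschitz, and hence it is nondecreasing on $[0,\infty)$. Moreover,
$g(\|Tx\|)\le f(\|x\|)$ for all $x\in X$. As $\|T\|=1$, it follows that
$g\le f$. Therefore
\[
g(\|y\|)\le g(\|z\|)+(\|y\|-\|z\|)^+\le f(\|z\|)+(\|y\|-\|z\|)^+,
\]
which contradicts \eqref{bad}.
\end{proof}

\section{Averages of the approximating operators}

Suppose that $U$ is a sum of $j$ of the operators $K_k$ and that $V$ is
a sum of $j$ much later ones. We insert two more indices $m\le n$ in
the gap between them and observe that
\[
(U+K_m)+(j+1)\Id-(V+K_n)
=\bigl[U+(K_m-K_n)\bigr]+\bigl[j\Id-V\bigr]+\Id .
\]
Evaluate this at $x\in B_X$. The second bracket is weakly small, so by
$(M)$ the first bracket matters only through its norm. If $Ux$ is long,
the weakly small term $(K_m-K_n)x$ hardly increases that norm. The step
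from $j$ to $j+1$ then costs little more than $\|\Id\|=1$. Since $Ux$
need not be long, we carry along a fixed long vector $su$, which
becomes negligible when we finally divide by $j$. Here are the details.

\begin{prop}\label{main}
Given $\eps>0$ and $p\in\N$, there is $U\in\CC_p$ such that every
$\CC_n$ contains an operator $V$ with $\|U+\Id-V\|\le1+\eps$.
\end{prop}

\begin{proof}
Let $\delta=\eps/4$. There is $s\in\N$ such that
\begin{equation}\label{long}
\|su+w\|\le s+\delta\qquad(w\in D_s).
\end{equation}
Indeed, otherwise we could pick $w_n\in D_n$ with $\|nu+w_n\|>n+\delta$
for all $n$. The triangle inequality would give $\|su+w_n\|>s+\delta$
whenever $0\le s\le n$, contrary to Lemma~\ref{smooth}.

We prove the following by induction on $j\ge0$: \emph{there is
$U\in j\CC_p$ such that every $j\CC_n$ contains an operator $V$ with}
\begin{equation}\label{ind}
\|su+Ux+(jx-Vx)\|\le s+j(1+3\delta)\qquad(x\in B_X).
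\end{equation}
Replacing $x$ by $-x$ shows that \eqref{ind} then holds with $-su$ in
place of $su$, too. For $j=0$ we take $U=V=0$.

Suppose that $U$ has been found for some $j$. For $x\in B_X$ let $z_x$
be one of the two vectors $Ux\pm su$, chosen to have maximal norm. Then
$\|z_x\|\ge s$. Apply Lemma~\ref{swap} with $T=\Id$, $y=su+Ux$ and
$z=su$. Together with \eqref{long} it provides $m\ge\max(p,s)$ such
that
\begin{equation}\label{head}
\|su+Ux+w\|\le\max(s,\|su+Ux\|)+2\delta\le\|z_x\|+2\delta
\qquad(x\in B_X,\ w\in D_m).
\end{equation}
We show that $U'=U+K_m\in(j+1)\CC_p$ works for $j+1$. Since the sets
$\CC_n$ decrease, it is enough to consider $n\ge m$. Fix such an $n$
and put
\[
y_x=su+Ux+(K_m-K_n)x\qquad(x\in B_X).
\]
By \eqref{head} we have $\|y_x\|\le\|z_x\|+2\delta$. All the vectors
$y_x$ and $z_x$ lie in one compact set, so Lemma~\ref{swap} provides
$l\ge n$ with
\[
\|y_x+w\|\le\|z_x+w\|+3\delta\qquad(x\in B_X,\ w\in jD_l).
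\]
Choose $V\in j\CC_l$ satisfying \eqref{ind}, and let
$V'=V+K_n\in(j+1)\CC_n$. For $x\in B_X$ we have $jx-Vx\in jD_l$, and so
\begin{align*}
\|su+U'x+((j+1)x-V'x)\|
&=\|y_x+(jx-Vx)+x\|\\
&\le\|z_x+(jx-Vx)\|+3\delta+1\\
&\le s+(j+1)(1+3\delta).
\end{align*}
This completes the induction.

Averaging \eqref{ind} over the two signs of $su$ gives
$\|U+j\Id-V\|\le s+j(1+3\delta)$. Take $j\ge s/\delta$ and divide
by~$j$.
\end{proof}

From here on the route is a familiar one. The passage from
$\|U+\Id-V\|$ to arbitrary operators is Kalton's \cite{Kal} (see also
\cite[Th.~2.3]{KW}). The projection below is J.~Johnson's \cite{Joh},
and inequalities such as \eqref{basic} underlie W.~Werner's
characterization of $M$-ideals of compact operators (see
\cite[Chapters~V and~VI]{HWW}).

\begin{theo}\label{suff}
Under the assumptions made at the beginning of Section~2, $\K(X)$ is an
$M$-ideal in $\LL(X)$.
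\end{theo}

\begin{proof}
Let $F$ be a finite set of norm-one operators, and let $\eps>0$. We
first find a compact contraction $V$ such that
\begin{equation}\label{basic}
\|S-SV\|\le\eps,\qquad\|S+T-TV\|\le1+3\eps
\qquad(S\in F\cap\K(X),\ T\in F).
\end{equation}
If $S$ is compact, then so is $S^*$, and Lemma~\ref{shrink} gives
$\|S-SK_n\|=\|S^*-K_n^*S^*\|\to0$. Choose $p$ so that $\|S-SA\|\le\eps$
for all $A\in\CC_p$ and $S\in F\cap\K(X)$, and take $U\in\CC_p$ from
Proposition~\ref{main}. We apply Lemma~\ref{swap} with $y=SUx$, $z=Ux$
and $w=x-Vx$, where $x\in B_X$. It yields $n\ge p$ such that, for all
$V\in\CC_n$ and all $S,T$ as in \eqref{basic},
\[
\|SU+T(\Id-V)\|\le\|U+\Id-V\|+\eps .
\]
The operator $V\in\CC_n$ given by Proposition~\ref{main} now satisfies
\eqref{basic}.

Direct the pairs $\alpha=(F,\eps)$ in the natural way, call the
corresponding operators $V_\alpha$, and fix an ultrafilter refining the
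order filter. Taking limits along it, define
\[
(P\varphi)(T)=\lim_\alpha\varphi(TV_\alpha)
\qquad(\varphi\in\LL(X)^*,\ T\in\LL(X)).
\]
Then $\|P\varphi\|\le\|\varphi|_{\K(X)}\|$, and $P\varphi$ agrees with
$\varphi$ on $\K(X)$ by the first inequality in \eqref{basic}. Hence
$P$ is a linear projection with kernel $\K(X)^\perp$. By the second
inequality,
\[
|\varphi(S)+(\varphi-P\varphi)(T)|\le\|\varphi\|
\]
for all $S\in\K(X)$ and $T\in\LL(X)$ of norm one. The supremum of the
left side is $\|\varphi|_{\K(X)}\|+\|\varphi-P\varphi\|$. Thus
$\|P\varphi\|+\|\varphi-P\varphi\|\le\|\varphi\|$, and the reverse
inequality is trivial.
\end{proof}

\noindent\emph{Remarks.}
(1) The operators constructed in the second step of \cite{KW} can be
read off from Proposition~\ref{main}. If $n\ge p$ is large,
Lemma~\ref{swap} with $y=-Ux$ and $z=Ux$ gives $\|\Id-U-V\|\le1+2\eps$.
So $L=\frac12(U+V)\in\CC_p$ satisfies $\|\Id-2L\|\le1+2\eps$.

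(2) The implication from $(M)$ to $(M^*)$ in \cite[Th.~3.6]{KW} holds
without any approximation property and has other applications there. We
have bypassed that result and do not reprove it.

\section{Necessity of the conditions}

We now drop the assumptions of Section~2. The converse of
Theorem~\ref{suff} is due to Harmand and Lima \cite{HL} and to Kalton
\cite{Kal}. The arguments below are standard in $M$-ideal theory
(compare \cite[Chapters~III and~VI]{HWW}). We arrange them so that all
three conditions follow from one lemma.

\begin{lemma}\label{nec}
Suppose that $\K(X)$ is an $M$-ideal in $\LL(X)$. Let $S\in B_{\K(X)}$,
$x_1,\dots,x_k\in X$, $x^*\in X^*$ and $\eps>0$. Then there is
$K\in B_{\K(X)}$ with
\[
\|S+\Id-K\|\le1+\eps,\qquad\max_i\|Kx_i-x_i\|\le\eps,\qquad
\|K^*x^*-x^*\|\le\eps .
\]
\end{lemma}

\begin{proof}
Let $P$ be the projection in the definition of an $M$-ideal, and note
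that $P\varphi=\varphi$ on $\K(X)$. Define $E\in\LL(X)^{**}$ by
$E(\varphi)=(P\varphi)(\Id)$. Then $E$ lies in the unit ball of
$\K(X)^{\perp\perp}=\K(X)^{**}$. Also $\|S+\Id-E\|\le1$, because
\[
(S+\Id-E)(\varphi)=(P\varphi)(S)+(\varphi-P\varphi)(\Id).
\]
By Goldstine's theorem there are nets $(K_\alpha)$ in $B_{\K(X)}$ and
$(T_\alpha)$ in $B_{\LL(X)}$, with a common index set, that converge
weak$^*$ to $E$ and to $S+\Id-E$ respectively. So
$S+\Id-K_\alpha-T_\alpha\to0$ weakly in $\LL(X)$.

Let $y^*\in X^*$, $y^{**}\in X^{**}$ and $\varphi(T)=y^{**}(T^*y^*)$.
Testing on rank-one operators shows that
$\|\varphi\|=\|\varphi|_{\K(X)}\|\le\|P\varphi\|$. Hence
$P\varphi=\varphi$, and $\varphi(K_\alpha)\to\varphi(\Id)$. In
particular $K_\alpha x_i\to x_i$ and $K_\alpha^*x^*\to x^*$ weakly. By
Mazur's theorem in $\LL(X)\times X^k\times X^*$, a convex combination
$K$ of the $K_\alpha$ has the required properties.
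\end{proof}

We can now prove the theorem of Kalton and Werner in full.

\begin{theo}\label{KWtheo}
For a separable Banach space $X$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\K(X)$ is an $M$-ideal in $\LL(X)$.
\item[\rm(ii)] $X$ has property~$(M)$ and the metric compact
approximation property, and $X$ contains no copy of $\ell_1$.
\end{itemize}
\end{theo}

\begin{proof}
(ii) $\Rightarrow$ (i) is Theorem~\ref{suff}.

(i) $\Rightarrow$ (ii): Applying Lemma~\ref{nec} to the initial
segments of a dense sequence gives the metric compact approximation
property.

Next let $\|y\|=\|z\|$, let $w_n\to0$ weakly, and let $\eps>0$. Choose
a contraction $S$ of rank at most one with $Sz=y$. Take $K$ from
Lemma~\ref{nec} with $\|Kz-z\|\le\eps$. We have
\[
(S+\Id-K)(z+w_n)=y+w_n+(z-Kz)+(S-K)w_n,
\]
and the last term tends to $0$ in norm. So
$\limsup\|y+w_n\|\le(1+\eps)\limsup\|z+w_n\|+\eps$. Letting $\eps\to0$
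and interchanging $y$ and $z$ proves $(M)$.

Finally we show that $X^*$ is separable, which excludes $\ell_1$. Since
$X$ is separable, there is a separable closed subspace $Z\subset X^*$
with $\|v\|=\sup_{z^*\in B_Z}|z^*(v)|$ for all $v\in X$. Suppose that
$Z\ne X^*$, and let $x^{**}\in Z^\perp$ have norm one. Then
$\|v\|\le\|x^{**}-v\|$ for all $v\in X$. Let $\eps=1/10$. Choose
$x^*\in B_{X^*}$ and $x\in B_X$ such that $x^{**}(x^*)$ and $x^*(x)$
are real and exceed $1-\eps$. Take $K$ from Lemma~\ref{nec} for this
$x^*$ and the operator $Sy=-x^*(y)x$. As $K-S$ is compact,
$v=(K-S)^{**}x^{**}$ belongs to $X$, and
\[
\|v\|\le\|x^{**}-v\|=\|(S+\Id-K)^{**}x^{**}\|\le1+\eps .
\]
On the other hand,
\[
\re x^*(v)=\re x^{**}(K^*x^*)+x^{**}(x^*)\,x^*(x)
\ge(1-2\eps)+(1-\eps)^2>1+\eps .
\]
This contradiction shows that $X^*=Z$.
\end{proof}

\section{A question}

Cowell and Kalton \cite{CK} study the weakening of $(M)$ in which $y$
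is compared only with $-y$. They conjecture that it implies its dual
counterpart in the absence of $\ell_1$, and they prove this under a
hypothesis of Banach--Saks type. Our induction compares vectors $y_x$
and $z_x$ that point in different directions, so it does not decide the
following related question.

\begin{problem}
Let $X$ be a separable space with the metric compact approximation
property that contains no copy of $\ell_1$, and assume \eqref{M} only
for $z=-y$. Are there compact operators $L_n$ with $L_nx\to x$ for all
$x\in X$ and $\|\Id-2L_n\|\to1$?
\end{problem}

\end{document}
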